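\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ta}{Theorem 1}
\newtheorem*{tb}{Theorem 2}
\newtheorem*{tc}{Theorem 3}
\newtheorem*{LA}{Tits' Local Approach Theorem}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Locally Grassmann parapolar spaces]{A short proof of Onofrei's theorems on locally Grassmann parapolar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a parapolar space which is locally $A_{n-1,j}(\K)$, where $j\in\{3,4\}$, $n\geq 7$ and $n\neq 2j$. Onofrei showed, assuming a hexagon axiom when $j=4$, that $\Gamma$ carries a family of $2$-convex half-spin subspaces, one on each symplecton, and that the resulting rank five geometry is covered by a truncated building. We give a short proof in which the building comes first. It is obtained from flags of singular subspaces, without sheaves, and the half-spin subspaces are images of its residues. The hexagon axiom is needed only for $2$-convexity.
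\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of Onofrei's characterization \cite{ono} of two families of geometries related to the buildings of type $E_n$.

Throughout, $\K$ is a field and $\Gamma=(\cP,\cL)$ is a parapolar space which is locally $A_{n-1,j}(\K)$, where
\[
j=3,\ n\geq 7, \qquad\text{or}\qquad j=4,\ n\geq 7,\ n\neq 8 .
\]
Its maximal singular subspaces form two classes $\cA$ and $\cB$, of projective dimensions $j+1$ and $n-j+1$. Let $M$ be the following Coxeter diagram over $I=\{0,1,\dots,n-1\}$, and let $T=\{0,j-1,j,j+1,j+2\}$ be the set of round nodes.

\begin{center}
\begin{picture}(340,68)(10,-22)
\put(17,17){\framebox(6,6){}}
\put(23,20){\line(1,0){15}}
\put(50,20){\makebox(0,0){$\cdots$}}
\put(62,20){\line(1,0){15}}
\put(77,17){\framebox(6,6){}}
\multiput(83,20)(40,0){5}{\line(1,0){34}}
\multiput(120,20)(40,0){4}{\circle{6}}
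\put(277,17){\framebox(6,6){}}
\put(283,20){\line(1,0){15}}
\put(310,20){\makebox(0,0){$\cdots$}}
\put(322,20){\line(1,0){15}}
\put(337,17){\framebox(6,6){}}
\put(160,-11){\line(0,1){28}}
\put(160,-14){\circle{6}}
\put(20,9){\makebox(0,0){\scriptsize $1$}}
\put(80,9){\makebox(0,0){\scriptsize $j-2$}}
\put(120,9){\makebox(0,0){\scriptsize $j-1$}}
\put(166,9){\makebox(0,0){\scriptsize $j$}}
\put(200,9){\makebox(0,0){\scriptsize $j+1$}}
\put(240,9){\makebox(0,0){\scriptsize $j+2$}}
\put(280,9){\makebox(0,0){\scriptsize $j+3$}}
\put(340,9){\makebox(0,0){\scriptsize $n-1$}}
\put(170,-14){\makebox(0,0){\scriptsize $0$}}
\put(149,-14){\makebox(0,0){\scriptsize $\cP$}}
\put(120,31){\makebox(0,0){\scriptsize $\cB$}}
\put(160,31){\makebox(0,0){\scriptsize $\cL$}}
\put(200,31){\makebox(0,0){\scriptsize $\cA$}}
\put(240,31){\makebox(0,0){\scriptsize $\cD$}}
\end{picture}
\end{center}

Up to the numbering of the nodes, this is the diagram $(D_1)$ of \cite{ono} for $j=3$ and the diagram $(D_2)$ for $j=4$. The first two theorems supply the objects of type $j+2$.

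\begin{ta}
If $j=3$, then $\Gamma$ has a family $\cD$ of $2$-convex subspaces isomorphic to $D_{5,5}(\K)$ such that each symplecton lies in exactly one member of $\cD$.
\end{ta}

For $j=4$ the following condition is imposed in \cite{ono}.

\medskip
\noindent{\bf The Weak Hexagon Axiom} (WHA). {\it If $(x_1,\dots,x_6)$ is a $6$-circuit of the collinearity graph in which only consecutive points are collinear, and $\{x_1,x_3\}$ is a polar pair, then $x_1^\perp\cap x_3^\perp\cap x_5^\perp\neq\emptyset$.}

\begin{tb}
If $j=4$, then $\Gamma$ has a family $\cD$ of subspaces isomorphic to $D_{6,6}(\K)$ such that each symplecton lies in exactly one member of $\cD$. If $\Gamma$ satisfies {\rm (WHA)}, these subspaces are $2$-convex.
\end{tb}

Let $\Gamma^+=(\cB,\cP,\cL,\cA,\cD)$ be the resulting geometry over $T$. Incidence is symmetrized containment, except that a member of $\cB$ is incident with a member of $\cA$ or $\cD$ when the two share a line.

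\begin{tc}
In both cases $\Gamma^+$ is a residually connected, locally truncated geometry with diagram $M$. Its universal $2$-cover is the truncation to $T$ of a building of type $M$. In particular, $\Gamma^+$ is a homomorphic image of that truncation.
\end{tc}

In Section 3 we write down a chamber system of type $M$, which by Tits' theorem is covered by a building. In Section 4 we show that the covering never identifies two points at distance at most $4$. Since $D_{5,5}(\K)$ and $D_{6,6}(\K)$ have diameter at most $3$, the half-spin subspaces of the building embed in $\Gamma$. The three theorems are deduced in Sections 5 and 6.

\medskip
\noindent{\it Remarks}:

\smallskip
{\bf 1.} These are Theorems 1--3 of \cite{ono}, except that there (WHA) is assumed in every assertion about $j=4$. The original proof builds a subspace around each symplecton by a case analysis, separately for the two values of $j$, and identifies it by a theorem of Cohen and Cooperstein \cite{cc}. It then constructs a sheaf, using a lemma of Ellard and Shult, passes to a chamber system, and applies Tits' theorem. Of these steps we keep only the appeal to Tits' theorem. The half-spin subspaces are identified directly as residues of type $D_5$ or $D_6$ in a building.

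\smallskip
{\bf 2.} The strategy of completing a locally truncated geometry to a chamber system and then applying Tits' theorem is due to Ronan \cite{ron} and to Brouwer and Cohen \cite{bc}. It is developed further in \cite{cp,pas,shu}; see also \cite{hair}. We claim no novelty for the existence of a covering building. What is offered here is an explicit chamber system, and its use to obtain $\cD$ and the residues of $\Gamma^+$.

\smallskip
{\bf 3.} Fibres whose points are at distance at least $5$ are familiar from the quotients of half-spin geometries in \cite{bc,cc}. For coverings of the collinearity graphs of parapolar spaces see \cite{ks}. The hexagon in Section 5 is adapted from the proof of \cite[Proposition 5.7]{ono}.

\smallskip
{\bf 4.} The condition $n\neq 2j$ lets us tell $\cA$ from $\cB$ by dimension. The case $j=4$, $n=8$ is the subject of \cite{ono2}.

\section{Preliminaries and definitions}

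\subsection{Parapolar spaces}
We write $p^\perp$ for the set of points equal or collinear to $p$. A subspace is {\it $2$-convex} if it contains $p^\perp\cap q^\perp$ for any two of its noncollinear points $p,q$. Polar spaces are nondegenerate. As in \cite{ono}, where the symplecta are of type $D_4$, our parapolar spaces have symplectic rank at least three. We use only the following basic properties; see \cite[Chapter 13]{shu}.

\begin{itemize}
\item[(P1)] $\Gamma$ is a connected partial linear space with at least three points on each line. It is a gamma space: each $p^\perp$ is a subspace.
\item[(P2)] For noncollinear points $p,q$, the set $p^\perp\cap q^\perp$ is empty, a point, or a polar space of rank at least two. In the last case $\{p,q\}$ is a {\it polar pair}.
\item[(P3)] The symplecta are convex subspaces, and are polar spaces of rank at least three.
\item[(P4)] Pairwise collinear points generate a singular subspace, and singular subspaces are projective spaces.
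\end{itemize}

\subsection{Locally truncated geometries}
A geometry is {\it residually connected} if its residues of rank at least one are nonempty and those of rank at least two are connected. A geometry over $T$ is {\it locally truncated with diagram $M$} if the residue of each nonempty flag, of type $T'$ say, is isomorphic to the truncation to $T\setminus T'$ of a geometry whose diagram is the restriction of $M$ to $I\setminus T'$. Its $2$-covers are understood to be those of its chamber system.

\subsection{Chamber systems and buildings}
We refer to \cite[Chapters 3 and 4]{lect} and \cite{ab}. A {\it $2$-covering} is a surjective morphism of connected chamber systems which maps each residue of rank at most two isomorphically onto a residue of the same type. It restricts to a $2$-covering on every residue. Every connected chamber system has a universal $2$-cover, and the deck transformations of this cover are transitive on each fibre.

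A connected chamber system is {\it simply $2$-connected} if every closed gallery can be contracted by modifications inside rank two residues. Equivalently, every $2$-covering onto it is an isomorphism. A simply $2$-connected $2$-cover is universal, and buildings are simply $2$-connected.

\begin{LA}[{\cite[Corollary 3]{tits}}]
If every rank three residue of a connected chamber system of Coxeter type $M$ is $2$-covered by a building, then the universal $2$-cover of the system is a building of type $M$.
\end{LA}

\begin{lem}\label{panel}
Let $f$ be a morphism from a connected chamber system of type $A_r$ to a building of type $A_r$. If $f$ maps each panel bijectively onto a panel, then $f$ is an isomorphism.
\end{lem}

\begin{proof}
On a rank two residue, $f$ induces a covering between the incidence graphs of two generalized $m$-gons. The first has diameter $m$ and the second has girth $2m$, so this covering is injective. Hence $f$ is a $2$-covering of a building.
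\end{proof}

The {\it vertices} of type $i$ of a building are its residues of cotype $i$, and two vertices are incident when they meet. This geometry and its truncations are residually connected, and every flag extends to a chamber.

In a building of type $M$, call the vertices of type $0$ {\it points} and those of type $j$ {\it lines}. The {\it shadow} $\sigma(v)$ of a vertex $v$ is the set of points incident with it. The next lemma is standard.

\begin{lem}\label{shadow}
Let $v$ be a vertex of nonzero type. Every line incident with $v$ has all its points in $\sigma(v)$. Any two distinct collinear points $x,y\in\sigma(v)$ lie on a line incident with $v$.
\end{lem}

\begin{proof}
The first assertion holds because the node $0$ is joined only to $j$. For the second, take chambers $c\in x\cap v$ and $c'\in y\cap v$. Their Weyl distance lies in $W's_0W'$, where $W'=\langle s_i: i\neq 0\rangle$. As $s_0$ is the shortest element of this double coset, the distance has a reduced expression containing $s_0$ exactly once. The corresponding minimal gallery stays in the residue $v$, and its step of type $0$ passes from $x$ to $y$. This step lies in the required line.
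\end{proof}

\subsection{Some properties of the half-spin geometries}\label{half}
A thick building of type $D_m$, $m\geq4$, is the building of a hyperbolic quadric over a field \cite{tits74}. For the field $\K$, the points of the half-spin geometry $D_{m,m}(\K)$ are the maximal singular subspaces in one family of the quadric. The distance between two points is half the codimension of their intersection in either of them, so the diameter is $\lfloor m/2\rfloor$. The common neighbours of two points at distance two form a polar space of type $D_3$.

Any two points $p,q$ lie in an apartment. Its points can be labelled by the even subsets of $\{1,\dots,m\}$, with $p=\emptyset$, so that distance is half the size of the symmetric difference.

\section{The geometry $\Gamma$ and its chamber system}

For each $p\in\cP$ fix an identification $L\mapsto L_p$ of the lines on $p$ with the $j$-subspaces of an $n$-dimensional $\K$-space $V_p$, under which the planes on $p$ become the lines of the Grassmannian. For subspaces $E,F$ of $V_p$ put
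\[
[E,F]_p=\{p\}\cup\bigcup\{L\in\cL : p\in L,\ E\subseteq L_p\subseteq F\}.
\]
The members of $\cA$ on $p$ are the sets $[0,F]_p$ with $\dim F=j+1$. Those of $\cB$ are the sets $[E,V_p]_p$ with $\dim E=j-1$. Their subspaces through $p$ are, respectively, the sets $[U,F]_p$ with $U\subseteq F$ and the sets $[E,U]_p$ with $U\supseteq E$.

Define a {\it fork} to be a sequence $X$ of singular subspaces
\[
X_0\supset X_1\supset\dots\supset X_j\subset X_{j+1}\subset\dots\subset X_n
\]
such that $X_0\in\cA$, $X_n\in\cB$, $\dim X_i=|i-j|+1$ and $X_{j-1}=X_{j+1}$. We call $X_j$ the {\it line} of the fork.

\begin{lem}\label{fork}
{\bf a.} The forks whose line contains $p$ correspond bijectively to the full flags $0=U_0\subset U_1\subset\dots\subset U_n=V_p$, by
\begin{equation}\label{eq:fork}
X_i=[U_i,U_{j+1}]_p\quad(i\leq j),\qquad X_i=[U_{j-1},U_i]_p\quad(i\geq j).
\end{equation}
{\bf b.} Let $X,X'$ be forks with the same line $L$, and let $(U_i)$, $(U'_i)$ be their flags at $p\in L$. For each $i$, whether $U_i=U_i'$ does not depend on $p$.
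\end{lem}

\begin{proof}
{\bf a.} A flag gives a fork by \eqref{eq:fork}. Conversely, given a fork, write $X_0=[0,F]_p$ and $X_n=[E,V_p]_p$. There is a unique full flag with $X_i=[U_i,F]_p$ for $i\leq j$ and $X_i=[E,U_i]_p$ for $i\geq j$. The plane $X_{j-1}=X_{j+1}$ lies in $X_0\cap X_n=[E,F]_p$, which forces $U_{j-1}=E$ and $U_{j+1}=F$.

{\bf b.} Always $U_j=L_p=U'_j$. Let $i<j$. The members of $\cB$ on $L$ are the sets $B=[E,V_p]_p$ with $E$ a hyperplane of $L_p$. The intersection $B\cap X_i=[E+U_i,U_{j+1}]_p$ is a plane if $U_i\subseteq E$, and is $L$ otherwise. A subspace of $L_p$ is determined by the hyperplanes containing it. So $U_i=U'_i$ if and only if $X_i$ and $X_i'$ are met in a plane by the same members of $\cB$ on $L$. This condition does not mention $p$.

For $i>j$, use instead the members $A=[0,F]_p$ of $\cA$ on $L$. Here $A\cap X_i=[U_{j-1},F\cap U_i]_p$ is a plane exactly when $F\subseteq U_i$, and these $F$ span $U_i$.
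\end{proof}

Let $\cC$ be the set of pairs $(p,X)$, where $X$ is a fork and $p\in X_j$. Two pairs are {\it $0$-adjacent} if they have the same fork. For $1\leq i\leq n-1$, they are {\it $i$-adjacent} if they have the same point $p$ and their flags in $V_p$ differ at most in $U_i$.

\begin{prop}\label{chamber}
$\cC$ is a connected, thick chamber system of type $M$. Its residues of cotype $0$ are the sets of chambers with a given point, and its residues of cotype $j$ are the sets of chambers with a given line. These residues, and all residues of rank three, are buildings.
\end{prop}

\begin{proof}
The chambers with point $p$ form the building of full flags of $V_p$, and this is a residue of cotype $0$. By Lemma \ref{fork}, the chambers with line $L$ form the direct product of the rank one system $L$ with the building of full flags of $V_p$ through $L_p$, for any $p\in L$. This is a residue of cotype $j$, and it has the diagram prescribed by $M$. Since $\Gamma$ is connected, so is $\cC$.

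By \eqref{eq:fork}, changing $U_j$ changes only $X_j$. Hence the $\{0,j\}$-residue of $(p,X)$ is the system of point-line flags of the plane $X_{j+1}$. Every other pair of types omits $0$ or $j$. So $\cC$ is thick and of type $M$.

A rank three residue whose type omits $0$ or $j$ lies in one of the buildings already found. Any other lies in a residue $R$ of type $\{0,j,j+1,\dots,n-1\}$ or $\{0,j,j-1,\dots,1\}$. In the first case $X_n$ is constant on $R$, and
\[
(p,X)\longmapsto(p,X_j,X_{j+1},\dots,X_{n-1})
\]
maps $R$ to the building of the projective space $X_n$. By \eqref{eq:fork} it maps panels bijectively onto panels, so it is an isomorphism by Lemma \ref{panel}. In the second case the same argument applies to the flag $(p,X_j,X_{j-1},\dots,X_1)$ of $X_0$. Thus $R$ is a building, and so are its residues.
\end{proof}

\section{The class $\cD$ of subspaces}

Let $h:\Delta\to\cC$ be the universal $2$-covering. By Proposition \ref{chamber} and Tits' theorem, $\Delta$ is a thick building of type $M$. Let $\tG$ be its space of points and lines.

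The residues of $\cC$ of cotype $0$ or $j$ are buildings, so $h$ is an isomorphism on every residue of one of these cotypes. It therefore induces a surjection $\tG\to\Gamma$, also written $h$, with two properties:
\begin{itemize}
\item[(H1)] For each point $x$ of $\tG$, the vertices of type $i\geq1$ incident with $x$ are identified with the $i$-subspaces of $V_{h(x)}$, and incidence becomes containment. In particular, the lines on $x$ map bijectively to the lines on $h(x)$.
\item[(H2)] The points of each line $\ell$ map bijectively to the points of $h(\ell)$.
\end{itemize}
As $\Gamma$ is a partial linear space, it follows that $\tG$ is one too, and that $h$ maps the neighbours of $x$ bijectively to those of $h(x)$. Thus $h$ is a covering of collinearity graphs.

\begin{lem}\label{five}
Distinct points of $\tG$ at distance at most $4$ have distinct images.
\end{lem}

\begin{proof}
We must show that every lift of a closed walk of length at most $4$ is closed. A triangle of $\Gamma$ lies in a plane. The flags of this plane form a $\{0,j\}$-residue of $\cC$, which lifts isomorphically through any chamber above it. So all lifts of triangles are closed.

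It remains to consider a $4$-circuit $(p,q,r,s)$ without diagonals. By (P2), $p^\perp\cap r^\perp$ is a polar space of rank at least two, so $q$ and $s$ have a common neighbour in it. This point divides the circuit into four triangles.
\end{proof}

For a vertex $v$ with type in $T$, put $\bar v=h(\sigma(v))$. Define
\[
\cD=\{\bar v : v\text{ is a vertex of type } j+2\}.
\]

\begin{prop}\label{embed}
Let $v$ have type $j-1$, $j$, $j+1$ or $j+2$. Then $h$ maps $\sigma(v)$ isomorphically onto a subspace $\bar v$ of $\Gamma$, which belongs to $\cB$, $\cL$, $\cA$ or $\cD$ respectively. The members of $\cD$ are isomorphic to $D_{j+2,j+2}(\K)$. If $x\in\sigma(v)$, $p=h(x)$, and $v$ corresponds to $U\subseteq V_p$ under {\rm (H1)}, then
\begin{equation}\label{eq:local}
\bar v\cap p^\perp=
\begin{cases}
[U,V_p]_p&\text{if $v$ has type $j-1$,}\\
[0,U]_p&\text{otherwise.}
\end{cases}
\end{equation}
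\end{prop}

\begin{proof}
By Lemma \ref{shadow}, $\sigma(v)$ is a subspace of $\tG$ whose lines are those incident with $v$. Its structure can thus be read off from the diagram. For the types $j-1,j,j+1$ it is a projective space. For the type $j+2$ it is a half-spin geometry of a residue of type $\{0,1,\dots,j+1\}$, a thick building of type $D_{j+2}$. The field is $\K$, by (H1). In every case $\sigma(v)$ has diameter at most $3$.

By Lemma \ref{five}, $h$ is injective on $\sigma(v)$. Suppose distinct points $x,y\in\sigma(v)$ have collinear images. The neighbour of $x$ above $h(y)$ is at distance at most $4$ from $y$, so it equals $y$. The line $xy$ then lies in $\sigma(v)$ and maps onto the line $h(x)h(y)$. Hence $\bar v$ is a subspace isomorphic to $\sigma(v)$.

The lines of $\bar v$ on $p$ are now the images of the lines incident with $x$ and $v$, so (H1) gives \eqref{eq:local}. For the types $j-1,j,j+1$ we have $\bar v\subseteq p^\perp$, and \eqref{eq:local} places $\bar v$ in $\cB$, $\cL$ or $\cA$.
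\end{proof}

The geometry $\Gamma^+$ of the Introduction is now defined.

\begin{lem}\label{star}
Let $x$ be a point of $\tG$ and $p=h(x)$. Then $v\mapsto\bar v$ is a bijection from the vertices incident with $x$ and with type in $T$ to the objects of $\Gamma^+$ containing $p$. It preserves incidence in both directions.
\end{lem}

\begin{proof}
By \eqref{eq:local} the map is injective, and it reaches all members of $\cB$, $\cL$ and $\cA$ on $p$. Let $p\in\bar w\in\cD$, say $p=h(x')$ with $x'\in\sigma(w)$. The residues $x$ and $x'$ contain chambers with the same image in $\cC$, so some deck transformation $g$ carries $x'$ to $x$. Then $gw$ is incident with $x$ and $\overline{gw}=\bar w$. So the map is surjective.

Of two objects of different types on $p$, at least one is singular. Their intersection is therefore a singular subspace on $p$, and their incidence is decided by the lines on $p$ that they contain. By \eqref{eq:local}, they are incident exactly when the corresponding subspaces of $V_p$ are nested. Now apply (H1).
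\end{proof}

In particular, the members of $\cD$ on $p$ correspond bijectively to the $(j+2)$-subspaces $U$ of $V_p$, through $D\cap p^\perp=[0,U]_p$.

\medskip
\noindent{\it Remark}. A connected subspace $D$ which has this form at each of its points is determined by a single set $D\cap p^\perp$. Indeed, for a neighbour $q\in D$ of $p$, this set determines the members of $\cA$ in $D$ on the line $pq$, and these span the subspace of $V_q$ belonging to $D$. So $\cD$ is the only family of half-spin subspaces that fits the node $j+2$, and it coincides with the family of \cite{ono}.

\section{The proofs of Theorems 1 and 2}

For $D\in\cD$, let $d_D$ denote distance in the collinearity graph of $D$.

\begin{lem}\label{span}
Let $a,b\in p^\perp$ be noncollinear, and let $e\neq p$ be collinear with $p$, $a$ and $b$. Then $(pa)_p+(pb)_p$ has dimension $j+2$ and contains $(pe)_p$.
\end{lem}

\begin{proof}
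The line $pe$ is coplanar with each of $pa$ and $pb$, while these two are not coplanar. So $(pa)_p$ and $(pb)_p$ have no common hyperplane, and they meet $(pe)_p$ in two distinct hyperplanes. Both assertions follow.
\end{proof}

\begin{lem}\label{two}
If $p,q\in D\in\cD$ and $d_D(p,q)=2$, then $p^\perp\cap q^\perp\subseteq D$.
\end{lem}

\begin{proof}
Put $Q=p^\perp\cap q^\perp$ and write $D\cap p^\perp=[0,U]_p$. The set $Q\cap D$ is a polar space of type $D_3$. By (P2), $Q$ is a polar space of rank at least two, and hence connected. It suffices to show that a neighbour $z\in Q$ of a point $a\in Q\cap D$ lies in $D$.

Choose $b\in Q\cap D$ not collinear with $a$, and let $e\neq a$ be the point of the line $az$ collinear with $b$. By Lemma \ref{span}, $(pe)_p\subseteq(pa)_p+(pb)_p\subseteq U$. So $e\in D$, and $z\in ae\subseteq D$.
\end{proof}

\begin{prop}\label{symp}
Every symplecton $S$ lies in exactly one member of $\cD$.
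\end{prop}

\begin{proof}
Choose noncollinear points $a,b\in S$, and distinct collinear points $p,e$ in the polar space $Q=a^\perp\cap b^\perp\subseteq S$. By Lemma \ref{span}, $(pa)_p+(pb)_p$ has dimension $j+2$. By Lemma \ref{star}, exactly one $D\in\cD$ contains $p$, $a$ and $b$. We show that $S\subseteq D$.

Lemma \ref{two} gives $Q\subseteq D$. Given $r\in Q$, choose $r'\in Q$ not collinear with $r$. Then $d_D(r,r')=2$, so $r^\perp\cap r'^\perp\subseteq D$. Every line of $S$ on $r$ meets this set in a point other than $r$, and therefore lies in $D$. Finally, $Q$ contains a line, so every point of $S$ lies in $r^\perp$ for some $r\in Q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1}]
By Propositions \ref{embed} and \ref{symp}, only $2$-convexity remains. It follows from Lemma \ref{two}, since $D_{5,5}(\K)$ has diameter two.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 2}]
The first assertion follows from Propositions \ref{embed} and \ref{symp}. Assume (WHA) and let $D\in\cD$. By Lemma \ref{two}, it suffices to show that points $p,q\in D$ with $d_D(p,q)=3$ have no common neighbour in $\Gamma$. Suppose $z$ is one. Then $z\notin D$, so Lemma \ref{two} gives
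\begin{equation}\label{eq:z}
d_D(r,s)\neq2\qquad\text{for all } r,s\in z^\perp\cap D.
\end{equation}

Label an apartment of $D$ as in Subsection \ref{half}, with $p=\emptyset$ and $q=123456$. Let $a=12$ and $b=1345$, and let $e$ be a third point of the line joining $13$ and $1234$. By the gamma space property, $e$ is collinear with $a$ and $b$, and with neither $p$ nor $q$. We have
\[
d_D(a,b)=d_D(a,q)=d_D(b,p)=d_D(e,p)=d_D(e,q)=2 .
\]
By \eqref{eq:z}, none of $a,b,e$ is collinear with $z$. So only consecutive points of the circuit $(a,e,b,q,z,p)$ are collinear. Moreover, $\{a,b\}$ is a polar pair.

By (WHA) there is a point $w\in a^\perp\cap b^\perp\cap z^\perp$, and $w\in D$ by Lemma \ref{two}. The paths through $a$ and $b$ show that $d_D(w,p)$ and $d_D(w,q)$ are at most $2$. By \eqref{eq:z} both are at most $1$, which contradicts $d_D(p,q)=3$.
\end{proof}

\section{The proof of Theorem 3}

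Let $\Delta_T$ be the truncation of $\Delta$ to $T$. Incident vertices have a common point in their shadows. So, by Lemma \ref{star}, $v\mapsto\bar v$ is a surjective morphism $\Delta_T\to\Gamma^+$.

\begin{prop}\label{cover}
For each vertex $v$ of $\Delta_T$, this morphism restricts to an isomorphism $\Res_{\Delta_T}(v)\to\Res_{\Gamma^+}(\bar v)$.
\end{prop}

\begin{proof}
Let $F$ be a nonempty flag of $\Res(\bar v)$. The members of $F\cup\{\bar v\}$ have a common point $p$: those outside $\cB$ form a chain under inclusion, and the smallest of them meets the member of $\cB$, if there is one. Let $x$ be the point of $\sigma(v)$ above $p$. By Lemma \ref{star}, each member of $F$ has a unique preimage incident with $x$, and these preimages form a flag $\widetilde F$ of $\Res(v)$.

Now let $w$ be any vertex of $\Res(v)$ with $\bar w\in F$. The shadows $\sigma(v)$ and $\sigma(w)$ meet. Their types differ, so one has diameter at most $1$, while the other has diameter at most $3$. By Lemma \ref{five}, the point of $\sigma(w)$ above $p$ is $x$. Hence $w\in\widetilde F$.

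Thus the full preimage of $F$ in $\Res(v)$ is a flag which maps bijectively onto $F$. The cases $|F|=1$ and $|F|=2$ give the assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 3}]
By Proposition \ref{cover}, the residue of a nonempty flag of $\Gamma^+$ is isomorphic to the residue of a flag of the same type in $\Delta_T$, that is, to a truncated residue of $\Delta$. Hence $\Gamma^+$ is locally truncated with diagram $M$, and its proper residues are residually connected. It is also connected, because $\Gamma$ is connected and every object contains a point. So $\Gamma^+$ is residually connected. Proposition \ref{cover} shows too that $\Delta_T\to\Gamma^+$ induces a $2$-covering of chamber systems.

It remains to recall why the chamber system of $\Delta_T$ is simply $2$-connected. Let $\tau$ send a chamber of $\Delta$ to its flag of type $T$. Chambers above two $i$-adjacent flags of type $T$ are joined by a gallery with types in $(I\setminus T)\cup\{i\}$, and $\tau$ maps this gallery into a single panel. So every closed gallery of $\Delta_T$ is, after modifications inside panels, the image of a closed gallery of $\Delta$. The latter can be contracted by modifications inside rank two residues. Since $\tau$ maps such residues into residues of rank at most two, the contraction descends to $\Delta_T$. Therefore $\Delta_T$ is the universal $2$-cover of $\Gamma^+$.
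\end{proof}

\end{document}
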